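\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gen}{\mathscr{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A sharp mutation threshold for computing the transition density of a multi-allelic Wright-Fisher diffusion with strong selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Series expansions for the transition density of the Wright-Fisher diffusion become expensive as selection gets stronger or the number $K$ of alleles grows. This paper determines when that cost can be avoided. We consider all diploid selection schemes with concave mean fitness, a class that contains genic selection and every scheme with a stable full polymorphism, and find a phase transition at the scaled mutation rate $\theta=1$ per allele. For $\theta>1$, neither the time needed to approach stationarity from the worst initial state nor the number of terms needed in the spectral representation grows with $K$ or with the strength of selection. The infimum of the spectral gap is exactly $\theta$. For $\theta\ge2$, an explicit finite matrix gives two-sided bounds on the eigenvalues and approximates the transition operator, with the same uniformity. For each $\theta<1$, in contrast, exponentially many eigenvalues can be arbitrarily small, and it is NP-hard to approximate the normalizing constant of the stationary distribution within a factor $2^K$. For fixed $K$ and arbitrary mutation rates, we give a necessary and sufficient condition for the spectral gap to stay bounded away from zero.
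\end{abstract}

\section{Introduction}

Likelihood-based inference of selection from allele frequencies rests on the stationary distribution and the transition density function (TDF) of the Wright-Fisher diffusion. Under neutrality and parent-independent mutation, both are explicit (Shimakura, 1977; Griffiths, 1979). With selection, the stationary density is known only up to a normalizing constant, whose evaluation has a literature of its own (Donnelly et al., 2001; Genz and Joyce, 2003). Barbour et al.\ (2000) expanded the TDF using a dual process whose rates are ratios of such constants. For genic selection, Sant et al.\ (2026) recently found a dual process that avoids these ratios.

For general diploid selection, Song and Steinr\"ucken (2012) and Steinr\"ucken et al.\ (2013) obtained the spectral representation of the TDF from the eigenvectors of an infinite matrix. With $K$ alleles, truncating that matrix at polynomial degree $D$ leaves $\binom{D+K-1}{K-1}$ rows. In their examples, stronger selection required a larger $D$, and it also brought the diffusion to stationarity faster. These observations raise two questions. Must the cost of describing the TDF grow with the number of alleles and the strength of selection? And how does the rate of convergence to stationarity depend on them?

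Some restriction on selection is needed, because strong selection can hold a population near each of exponentially many peaks of the mean fitness (see Bomze et al., 2018, for the number of peaks). We therefore assume that the mean fitness is concave, which is the classical condition for stability of the deterministic model (Kingman, 1961). The usual comparison with the neutral model, whose functional inequalities are known (Stannat, 2000), does not benefit from this assumption and loses a factor exponential in the selection coefficients. Even for two alleles, Guillin et al.\ (2018) list the true dependence on selection as an open question.

We show that the answers depend on the mutation rates, and change abruptly at $\theta=1$. Above this value, the mixing time and the number of relevant eigenfunctions are bounded independently of $K$ and of selection. Below it, the number of relevant eigenfunctions can be exponential in $K$, and even the first term of the spectral representation is NP-hard to approximate. Unless $\mathrm P=\mathrm{NP}$, then, no improvement of existing methods can handle all concave schemes at small mutation rates in polynomial time.

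Our positive results use the geometry of log-concave measures. The Wright-Fisher diffusion is a mirror Langevin diffusion in the sense of the sampling literature, and the work of Chewi et al.\ (2020) yields a spectral gap of at least $(\theta-1)/2$. The isoperimetric inequality of Lov\'asz and Vempala (2007) yields a positive universal constant for $\theta\ge1$. We obtain the exact value, and the exact range of mutation rates in which a uniform bound holds. For convergence from an arbitrary state we build on the transport inequality of Ahn and Chewi (2021), and remove the dependence on the initial condition. Our finite matrix represents a Bernstein-Durrmeyer operator (Berdysheva and Jetter, 2010), or equivalently a two-component Gibbs sampler (Diaconis et al., 2008); see Capdeville et al.\ (2026) for Markov chain approximations of mirror Langevin diffusions. The new point is its uniform two-sided comparison with the generator. Finally, Sontag and Roy (2011) found that small Dirichlet parameters cause computational hardness in a different problem, inference in topic models.

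Section~\ref{sec:background} introduces the model and two geometric tools. Section~\ref{sec:rate} treats the rate of convergence to stationarity. Sections~\ref{sec:above} and~\ref{sec:below} treat the TDF above and below the threshold, and Section~\ref{sec:discussion} discusses what remains open. The lemmas are proved in Appendix~\ref{app}.

\section{Background}\label{sec:background}

\subsection{The Wright-Fisher diffusion}

Let $K\ge2$ and $\Delta=\{x\in\R^K_{\ge0}:\sum_i x_i=1\}$. Densities, gradients and divergences refer to the coordinates $x_1,\dots,x_{K-1}$. The model has population-scaled mutation rates $\theta_i=4Nu_i>0$ and a symmetric matrix $\sigma=(\sigma_{ij})$ of population-scaled selection coefficients. Write $|\theta|=\sum_i\theta_i$, $\sigma_i(x)=\sum_j\sigma_{ij}x_j$ and $\bar\sigma(x)=\sum_{i,j}\sigma_{ij}x_ix_j$. The generator is
\[
\gen=\frac12\sum_{i,j<K}G_{ij}(x)\partial_i\partial_j+\sum_{i<K}\Big\{\tfrac12(\theta_i-|\theta|x_i)+x_i[\sigma_i(x)-\bar\sigma(x)]\Big\}\partial_i ,
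\]
where $G_{ii}=x_i(1-x_i)$ and $G_{ij}=-x_ix_j$ for $i\ne j$. The stationary density is $\pi=\Pi/C_\Pi$, where
\[
\Pi(x)=e^{\bar\sigma(x)}\prod_{i=1}^Kx_i^{\theta_i-1},\qquad C_\Pi=\int_\Delta\Pi(x)\,dx .
\]
We use the same symbol for a density and its measure. Adding a constant to all $\sigma_{ij}$ leaves $\gen$ unchanged and multiplies $C_\Pi$ by a known factor, so we do not normalize $\sigma$.

The transition semigroup $P_t$ is Feller, has the polynomials as a core, and acts on $C^2(\Delta)$ with norm bounded on bounded time intervals (Ethier, 1976).

\subsection{Spectral representation of the transition density function}

We have $\gen f=\frac1{2\pi(x)}\operatorname{div}(\pi G\nabla f)$. Hence $A=-\gen$ is self-adjoint on $L^2(\pi)$, with quadratic form
\begin{equation}\label{eq:form}
\langle f,Af\rangle=\frac12\int\Gamma(f)\,d\pi,\qquad
\Gamma(f)=\nabla f\cdot G\nabla f=\sum_{i=1}^Kx_i(\bar\partial_if)^2 .
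\end{equation}
Here $\bar\partial_if=\partial_if-\sum_{j\le K}x_j\partial_jf$, computed from any smooth extension of $f$ to $\R^K$.

The operator $A$ has eigenvalues $0=\Lambda_0<\Lambda_1\le\Lambda_2\le\cdots$ and an orthonormal basis of eigenfunctions $B_n$. The TDF is
\begin{equation}\label{eq:spectral}
p(t;x,y)=\sum_{n\ge0}e^{-\Lambda_nt}B_n(x)B_n(y)\pi(y);
\end{equation}
see Steinr\"ucken et al.\ (2013). The first term is $\Pi(y)/C_\Pi$, and $\Lambda_1$ is the spectral gap. We measure the error of an approximate TDF by the operator norm $\|\cdot\|$ on $L^2(\pi)$. Keeping the first $n$ terms of \eqref{eq:spectral} gives the error $e^{-\Lambda_nt}$, and no operator of rank $n$ does better.

\subsection{Concave selection}

\begin{definition}
The matrix $\sigma$ is \emph{concave} if $\bar\sigma$ is concave on $\Delta$, that is, if $\sum_{i,j}\sigma_{ij}d_id_j\le0$ whenever $\sum_id_i=0$.
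\end{definition}

Genic selection and symmetric overdominance are concave. So is every scheme whose deterministic dynamics has a stable equilibrium with all $K$ alleles present (Kingman, 1961). Positive multiples of a concave matrix are concave, so the strength of selection is unrestricted.

Two functions of the mutation rates will appear:
\[
\vartheta=\min_i\theta_i,\qquad \delta=\max_{I\subsetneq\{1,\dots,K\}}\ \sum_{i\in I}(1-\theta_i).
\]
The empty set is allowed, so $\delta\ge0$. If $\sigma$ is concave and $\vartheta\ge1$, then $\pi$ is log-concave.

\subsection{Two tools from convex geometry}

The first tool is the localization lemma (Payne and Weinberger, 1960; Kannan et al., 1995). We recall its proof in Appendix~\ref{app}.

\begin{lemma}\label{lem:needle}
Let $g,h$ be continuous on a convex body $C$, with $\int_Cg=0<\int_Ch$. Then there is a probability measure $\omega$ with $\int g\,d\omega=0<\int h\,d\omega$ which is either a point mass in $C$ or has a log-concave density on a segment in $C$.
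\end{lemma}

The second is the inequality of Brascamp and Lieb (1976). If $\nu$ has density $e^{-V}$ on an open convex set, where $V$ is $C^2$ with positive definite Hessian, then $\Var_\nu f\le\int\nabla f\cdot(\nabla^2V)^{-1}\nabla f\,d\nu$. On the simplex, suppose that the Hessian form of $V$ is at least $\sum_ih_i(x)d_i^2$ on vectors with $\sum_id_i=0$, where $h_i>0$. The derivative of $f$ along such a vector is $\sum_id_i\bar\partial_if$, so
\begin{equation}\label{eq:BL}
\Var_\nu f\le\int\sum_{i=1}^K\frac{(\bar\partial_if)^2}{h_i}\,d\nu .
\end{equation}

\section{The Rate of Convergence to Stationarity}\label{sec:rate}

\subsection{The spectral gap}

Localization reduces the study of $\Lambda_1$ to the following two inequalities on an interval.

\begin{lemma}\label{lem:interval}
Let $\rho=\chi\rho_0$ be a probability density on a compact interval $J\subset(0,1)$, with $\rho_0$ log-concave. Let $f\in C^1(J)$.
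\begin{enumerate}[a)]
\item If $\chi(s)=[s(1-s)]^{\vartheta-1}$, then
\[
2\vartheta\,\Var_\rho f\le\int s(1-s)f'(s)^2\rho(s)\,ds .
\]
\item If $0\le\delta<1$, $\chi>0$, $s^\delta\chi(s)$ is non-decreasing and $(1-s)^\delta\chi(s)$ is non-increasing, then
\[
\frac{1-\delta}{2e}\,\Var_\rho f\le\int s(1-s)f'(s)^2\rho(s)\,ds .
\]
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:gap}
Fix $K$ and $\theta_1,\dots,\theta_K$, and let $\Lambda_*$ be the infimum of $\Lambda_1$ over all concave $\sigma$.
\begin{enumerate}[a)]
\item If $\vartheta\ge1$, then $\Lambda_*\ge\vartheta$, with equality when all $\theta_i$ are equal.
\item If $\delta<1$, then $\Lambda_*\ge(1-\delta)/(4e)$.
\item If $\delta\ge1$, then $\Lambda_*=0$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remarks:}
\begin{enumerate}[i)]
\item For equal rates $\theta$, we have $\Lambda_*>0$ if and only if $\theta>1-1/(K-1)$.
\item For two alleles, $\delta<1$ always holds. In particular, genic selection of any strength leaves $\Lambda_1\ge\min(\theta_1,\theta_2)/(4e)$.
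\item For three alleles with small mutation rates, concave selection can make convergence arbitrarily slow. The acceleration seen in the examples of Steinr\"ucken et al.\ (2013) is therefore not general.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\emph{Lower bounds.} Let $\lambda=\vartheta$ in case a) and $\lambda=(1-\delta)/(4e)$ in case b). Suppose that $2\lambda\Var_\pi f>\int\Gamma(f)\,d\pi$ for some polynomial $f$. The same holds for $\pi$ conditioned on $C=\{x:\min_ix_i\ge\eta\}$ when $\eta$ is small. Subtract a constant so that $\int_Cf\pi=0$, and apply Lemma~\ref{lem:needle} to $g=f\pi$ and $h=(2\lambda f^2-\Gamma(f))\pi$. The probability measure $\rho\propto\pi\omega$ then satisfies
\begin{equation}\label{eq:bad}
2\lambda\Var_\rho f>\int\Gamma(f)\,d\rho .
\end{equation}
In particular, it is not a point mass.

Extend its supporting segment to a chord $x(s)=(1-s)a+sb$, $0\le s\le1$, with $a,b$ on the boundary of $\Delta$. The identity
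\[
s(1-s)(b_i-a_i)^2=x_i(s)x_i(1-s)-a_ib_i
\]
gives $s(1-s)\sum_i(b_i-a_i)^2/x_i(s)\le1$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:chord}
s(1-s)\Big[\frac{d}{ds}f(x(s))\Big]^2\le\Gamma(f)(x(s)).
\end{equation}

One coordinate of $x(s)$ is proportional to $s$ and another to $1-s$. So in case a), $\rho$ has the form required in Lemma~\ref{lem:interval}a).

In case b), take $\chi(s)=\prod_{i:\theta_i<1}x_i(s)^{\theta_i-1}$. The remaining factor of $\rho$ is log-concave. The coordinates that increase along the chord form a proper subset of the alleles, and each $x_i(s)/s$ is non-increasing. Hence $s^\delta\chi(s)$ is non-decreasing. By symmetry, $(1-s)^\delta\chi(s)$ is non-increasing.

In both cases, Lemma~\ref{lem:interval} and \eqref{eq:chord} contradict \eqref{eq:bad}. Thus $\Lambda_1\ge\lambda$.

\smallskip
\emph{Equality in a).} Let all rates equal $\vartheta$, and take $\bar\sigma=-S(x_3+\dots+x_K)$. As $S\to\infty$, the stationary law of $x_1$ tends to $\mathrm{Beta}(\vartheta,\vartheta)$. The Rayleigh quotient $\frac12\E[x_1(1-x_1)]/\Var x_1$ therefore tends to $\vartheta$.

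\smallskip
\emph{Part c).} Let $I$ attain the maximum defining $\delta$, and put $r=|I|$. Then $r\ge2$. With $s=\sum_{i\in I}x_i$ and $c,\eps>0$, take
\[
\bar\sigma(x)=cs-\eps^{-2}\sum_{i\in I}(x_i-s/r)^2 .
\]
This is concave. Like any quadratic polynomial on $\Delta$, it becomes a quadratic form on replacing $1$ by $\sum_ix_i$.

Under the neutral stationary law, $\xi=(x_i/s)_{i\in I}$ has a Dirichlet distribution and is independent of $s$. Moreover $s\sim\mathrm{Beta}(r-\delta,\theta')$, where $\theta'=\sum_{i\notin I}\theta_i$. Under $\pi$, the density of $s$ is therefore proportional to
\[
e^{cs}s^{-\delta}(1-s)^{\theta'-1}\,g(s/\eps),\qquad g(z)=z^{r-1}\,\E\exp\Big(-z^2\sum_{i\in I}(\xi_i-1/r)^2\Big).
\]
By Laplace's method, $g(z)$ has a finite positive limit as $z\to\infty$.

Let $Z_0,Z_1,Z_2$ be the integrals of this unnormalized density over $[0,\frac14]$, $[\frac14,\frac12]$ and $[\frac12,1]$. As $\eps\to0$, Fatou's lemma and $\delta\ge1$ give $Z_0\to\infty$. The other two integrals have finite positive limits, with $\lim Z_1/Z_2=O(e^{-c/4})$. A fixed smooth function of $s$ that equals $0$ on the first interval and $1$ on the last gives
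\[
\Lambda_1\le \mathrm{const}\cdot\frac{Z_1(Z_0+Z_1+Z_2)}{Z_0Z_2}.
\]
Let $\eps\to0$ and then $c\to\infty$.
\end{proof}

\subsection{Convergence from arbitrary initial frequencies}

A spectral gap does not by itself bound the time needed to reach stationarity, since the initial state may be extremely unlikely under $\pi$. To control that time we use the relative entropy $H(\mu\,|\,\pi)=\int\log(d\mu/d\pi)\,d\mu$ and the transport cost
\[
W(\mu)=\inf\{\E\,\KL(Y\|X):X\sim\mu,\ Y\sim\pi\},\qquad \KL(y\|x)=\sum_{i=1}^Ky_i\log\frac{y_i}{x_i}.
\]
Put $V=-\log\pi$ and $D_V(y,x)=V(y)-V(x)-\nabla V(x)\cdot(y-x)$. The next lemma is a form of the inequality of Ahn and Chewi (2021); see also Cordero-Erausquin (2017).

\begin{lemma}\label{lem:transport}
Let $\vartheta>1$, and let $\mu=u\pi$ be a probability density with $u\in C^1(\Delta)$ strictly positive. There is a coupling $(X,Y)$ attaining $W(\mu)$ such that
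\[
\E[(Y-X)\cdot\nabla\log u(X)]\le-H(\mu\,|\,\pi)-\E D_V(Y,X).
\]
\end{lemma}

\begin{theorem}\label{thm:entropy}
Let $\sigma$ be concave and $\vartheta>1$. For every $K$, every $x\in\Delta$ and every $t>0$,
\[
H\big(p(t;x,\cdot)\,|\,\pi\big)\le\frac{4}{t\,\big(e^{(\vartheta-1)t/12}-1\big)} .
\]
\end{theorem}

\noindent\emph{Remark:} By Pinsker's inequality, the total variation mixing time from the worst initial state is bounded by a function of $\vartheta$ alone.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Put $\alpha=\vartheta-1$. The function $V+\alpha\sum_i\log x_i$ is convex. With $r_i=y_i/x_i$, it follows that
\[
D_V(y,x)\ge\alpha F(y,x),\qquad F(y,x)=\sum_{i=1}^K(r_i-1-\log r_i).
\]
Since $-\log z-z\log z$ is convex on $(0,1]$, we have $F\ge\KL(y\|x)$. Also $0\le\KL(y\|x)\le\log\max_ir_i$, and $r-1-\log r\ge\frac12(\log r)^2$ for $r\ge1$. Hence $F\ge\frac12\KL(y\|x)^2$. Together these bounds give
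\begin{equation}\label{eq:superlinear}
D_V(y,x)\ge\frac\alpha3\big[\KL(y\|x)+\KL(y\|x)^2\big].
\end{equation}

First start the diffusion from $u_0\pi$, with $u_0$ smooth and strictly positive. Its law at time $t$ is $\mu_t=u_t\pi$, where $u_t=P_tu_0\ge\min u_0$. On bounded time intervals $u_t$ is bounded in $C^2(\Delta)$, and hence continuous in $t$ with values in $C^1(\Delta)$.

By \eqref{eq:form}, $\mu_t$ solves the continuity equation with velocity $v_t=-\frac12G\nabla\log u_t$. This field is Lipschitz in $x$ and tangent to every face of $\Delta$. Its flow is therefore invertible, preserves the interior, and carries $\mu_s$ to $\mu_t$. Since $\nabla_x\KL(y\|x)=G(x)^{-1}(x-y)$, along a flow line $x(t)$ we have
\[
\frac d{dt}\KL(y\|x(t))=\frac12\,(y-x(t))\cdot\nabla\log u_t(x(t)).
\]
The right-hand side is bounded, so $W_t=W(\mu_t)$ is locally Lipschitz.

Take the coupling of Lemma~\ref{lem:transport} at time $t$, move $X$ along the flow, and keep $Y$ fixed. This gives an upper bound for $W$ at later times, with equality at time $t$. By \eqref{eq:superlinear} and Jensen's inequality, for almost every $t$,
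\begin{equation}\label{eq:evi}
W_t'\le-\frac12H(\mu_t\,|\,\pi)-\frac\alpha6\,(W_t+W_t^2).
\end{equation}
In particular $(1+1/W_t)'\ge\frac\alpha6(1+1/W_t)$ while $W_t>0$. So $W_t\le(e^{\alpha t/6}-1)^{-1}$, whatever the value of $W_0$.

The entropy $H(\mu_t\,|\,\pi)$ is non-increasing in $t$. Integrating \eqref{eq:evi} over $[t/2,t]$ gives $\frac t4H(\mu_t\,|\,\pi)\le W_{t/2}$, which is the stated bound for $\mu_t$. Finally, let $u_0\pi$ tend weakly to the point mass at $x$. The Feller property and lower semicontinuity of relative entropy complete the proof.
\end{proof}

\section{The Transition Density Above the Threshold}\label{sec:above}

\subsection{A matrix of sampling probabilities}

For $k\in\N_0^K$, let $x^k=\prod_ix_i^{k_i}$ and $q(k)=\int x^k\,d\pi$. Fix a sample size $m$, and write $\binom mk$ for the multinomial coefficient. Define a matrix indexed by the configurations with $|k|=|l|=m$:
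\[
R_m(k,l)=\binom ml\frac{q(k+l)}{q(k)} .
\]
This is the probability that a second sample from a stationary population has configuration $l$, given that a first sample had configuration $k$.

To relate $R_m$ to the generator, draw $X\sim\pi$ and then a multinomial sample $k$ of size $m$ with frequencies $X$. The operator $U\phi(x)=\E[\phi(k)\,|\,X=x]$ has adjoint $U^*f(k)=\E[f(X)\,|\,k]$, and $R_m=U^*U$. Put $M_m=UU^*$, a positive semidefinite contraction on $L^2(\pi)$. Its eigenvalues $1=\kappa_0\ge\kappa_1\ge\cdots$ are those of $R_m$, followed by zeros. Inequalities between operators are understood in the sense of quadratic forms.

\begin{lemma}\label{lem:sample}
Put $\beta=\min(1,\vartheta-1)$.
\begin{enumerate}[a)]
\item For all mutation and selection parameters and all $m\ge1$, $M_m\le(I+2A/m)^{-1}$.
\item If $\sigma$ is concave and $\vartheta>1$, then $I-M_m\le\dfrac{2A}{\beta(m+1)}$ for all $m\ge0$.
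\item If $\sigma$ is concave and $\vartheta\ge1$, then $\tr M_m\le4^m$ for all $m\ge0$.
\end{enumerate}
\end{lemma}

\subsection{Uniform approximation of the transition density}

\begin{theorem}\label{thm:above}
Let $K$ be arbitrary, $\sigma$ concave and $\vartheta>1$.
\begin{enumerate}[a)]
\item For $n\ge2$, $\Lambda_n\ge\frac\beta6\log(n/2)$. Hence the first $n$ terms of \eqref{eq:spectral} approximate $P_t$ with error at most $(n/2)^{-\beta t/6}$.
\item If $\vartheta\ge2$, then for all $m\ge1$ and $n\ge0$,
\[
\frac{m+1}2\,(1-\kappa_n)\le\Lambda_n\le\frac m2\,\frac{1-\kappa_n}{\kappa_n},
\]
where the upper bound is infinite if $\kappa_n=0$.
\item If $\vartheta\ge2$, $m\ge1$, $t>0$ and $j=\lceil mt/2\rceil$, then the probability kernel
\begin{equation}\label{eq:formula}
p_m(t;x,y)=\sum_{|k|=|l|=m}\binom mk x^k\;R_m^{\,j-1}(k,l)\;\frac{y^l\pi(y)}{q(l)}
\end{equation}
approximates $P_t$ with error at most $C/(mt)$, where $C$ is an absolute constant.
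\end{enumerate}
\end{theorem}

\noindent\emph{Remarks:}
\begin{enumerate}[i)]
\item When $2\Lambda_n<m$, the two bounds in b) differ by a factor of at most $(1-2\Lambda_n/m)^{-1}$. The polynomial degree needed to resolve an eigenvalue thus depends on the size of that eigenvalue, and not on $K$ or $\sigma$.
\item For $\vartheta\ge1$, the functions $x^k\Pi(x)$ are log-concave. The randomized integration algorithm of Lov\'asz and Vempala (2006) therefore computes $C_\Pi$ and each $q(k)$ with relative error $\eps$, in time polynomial in $K$, $|k|$, $1/\eps$ and the number of digits of the parameters. The matrix $R_m$ has at most $K^m$ rows. So for $\vartheta\ge2$, fixed $t$ and fixed accuracy, \eqref{eq:formula} can be constructed in time polynomial in $K$ and in the \emph{logarithm} of the strength of selection.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
By Lemma~\ref{lem:sample}a), b) and the min-max principle,
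\begin{equation}\label{eq:minmax}
1-\frac{2\Lambda_n}{\beta(m+1)}\le\kappa_n\le\frac1{1+2\Lambda_n/m},
\end{equation}
where the first inequality also holds for $m=0$. For $\beta=1$ this is b).

For a), take $m=\lfloor\log_4(n/2)\rfloor$. Lemma~\ref{lem:sample}c) gives $(n+1)\kappa_n\le4^m\le n/2$, so $\kappa_n\le\frac12$. Then \eqref{eq:minmax} gives $\Lambda_n\ge\beta(m+1)/4\ge\frac\beta6\log(n/2)$.

For c), note that \eqref{eq:formula} is the kernel of $UR_m^{j-1}U^*=M_m^j$. Put $B=2A/m$ and $D=I-M_m$. Lemma~\ref{lem:sample} gives $B(I+B)^{-1}\le D\le B$. Inversion reverses the order of positive forms, so
\[
(I+jB)^{-1}\le(I+jD)^{-1}\le\big(I+jB(I+B)^{-1}\big)^{-1}.
\]
The outer operators are functions of $B$. At a point $b\ge0$ of its spectrum they differ by
\[
\frac{jb^2}{(1+b+jb)(1+jb)}\le\frac1j .
\]
Hence $\|(I+jD)^{-1}-(I+jB)^{-1}\|\le1/j$.

The function $g(r)=e^{1-1/r}$ on $(0,1]$ extends to a smooth, compactly supported function on $\R$. For bounded self-adjoint $S,S'$ we have $\|e^{i\xi S}-e^{i\xi S'}\|\le|\xi|\,\|S-S'\|$. Fourier inversion then gives $\|g(S)-g(S')\|\le C_0\|S-S'\|$ with an absolute constant $C_0$. Since $g((1+z)^{-1})=e^{-z}$,
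\[
\|e^{-jD}-P_{2j/m}\|=\|e^{-jD}-e^{-jB}\|\le C_0/j .
\]

For $0\le d\le1$ we have $0\le e^{-jd}-(1-d)^j\le jd^2e^{-jd}\le1/j$, so $\|M_m^j-e^{-jD}\|\le1/j$. Finally, $t\le2j/m\le t+2/m$ gives
\[
\|P_{2j/m}-P_t\|\le\frac2m\sup_{\lambda\ge0}\lambda e^{-t\lambda}\le\frac1{mt}.
\]
Adding the three errors and using $1/j\le2/(mt)$ proves c).
\end{proof}

\section{The Transition Density Below the Threshold}\label{sec:below}

In this section all mutation rates equal a fixed $\theta\in(0,1)$. Put
\[
r=\Big\lfloor\frac1{1-\theta}\Big\rfloor+1,\qquad \gamma=r(1-\theta)-1>0 .
\]
The letters $c$ and $C$ denote positive constants that depend only on $\theta$.

The construction uses concave selection to keep the frequencies of $r$ alleles nearly equal. Their common frequency $y$ then carries the weight $y^{-r(1-\theta)}=y^{-1-\gamma}$, which is not integrable at zero. Two such groups with complementary frequencies behave like a switch, in which one group or the other is almost absent.

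To make this precise, consider a block of $2r$ positive variables $y,z_2,\dots,z_r,z'_1,\dots,z'_r$. Call the $2r-1$ differences $z_i-y$ and $z_i'-(1-y)$ its \emph{residuals}, and let $Q$ be the sum of their squares. Let $\nu_\eps$ be the probability measure on $(0,\infty)^{2r}$ with density
\[
Z_\eps^{-1}\,e^{-Q/\eps^2}\,(y\,z_2\cdots z_r\,z_1'\cdots z_r')^{\theta-1}.
\]
Let $E_0$ be the event that $y,z_2,\dots,z_r\in(0,\eps)$ and $z'_1,\dots,z'_r\in(1-\eps,1)$. Define $E_1$ by exchanging the two intervals.

\begin{lemma}\label{lem:block}
For $0<\eps,h\le\frac14$,
\[
c\,\eps^{r(1+\theta)}\le Z_\eps\le C\eps^{r(1+\theta)},\qquad
\nu_\eps(E_0),\,\nu_\eps(E_1)\ge c,\qquad
\nu_\eps\big(\dist(y,\{0,1\})>h\big)\le C(\eps/h)^\gamma .
\]
\end{lemma}

\begin{theorem}\label{thm:below}
Let all mutation rates equal $\theta\in(0,1)$.
\begin{enumerate}[a)]
\item For every $n\ge1$ and $\eta>0$, there is a concave $\sigma$ on $K=2rn+1$ alleles with $\Lambda_{2^n-1}<\eta$.
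\item For each fixed rational $\theta\in(0,1)$, it is NP-hard to approximate $C_\Pi$ within a factor $2^K$. This holds even when $\sigma$ is concave and has integer entries of size $O(K^2)$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remark:} By a), for every $t$ there are concave models in which any approximation of $P_t$ with error less than $\frac12$ has rank at least $2^{(K-1)/(2r)}$. This applies to every choice of basis functions.

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Divide the variables $2rn\,x_1,\dots,2rn\,x_{K-1}$ into $n$ blocks. Let $y_j$ and $Q_j$ be the variable $y$ and the function $Q$ of block $j$. Given a graph on $\{1,\dots,n\}$ and a number $a\ge0$, set
\[
\bar\sigma=-\eps^{-2}\sum_{j=1}^nQ_j-a\,\Psi(y),\qquad \Psi(y)=\sum_{\text{edges }ij}(y_i+y_j-1)^2 .
\]
This function is concave. A change of variables gives
\begin{equation}\label{eq:constant}
C_\Pi=(2rn)^{-2rn\theta}Z_\eps^n\,\mathcal J,\qquad
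\mathcal J=\int_{\{x_K>0\}}e^{-a\Psi(y)}x_K^{\theta-1}\,d\nu_\eps^{\otimes n}.
\end{equation}

The residuals of all blocks add up to $2rn(\frac12-x_K)$. If $x_K<\frac14$, the Cauchy-Schwarz inequality therefore gives $\sum_jQ_j\ge rn/8$. This region contributes at most $e^{-rn/(8\eps^2)}\,\Gamma(\theta)^K/\Gamma(K\theta)$ to $C_\Pi$, where $\Gamma$ is here the gamma function. By Stirling's formula, Lemma~\ref{lem:block} and $r\ge2$, its contribution to $\mathcal J$ is at most
\begin{equation}\label{eq:negligible}
\big(Ce^{-1/(8\eps^2)}\big)^n .
\end{equation}

On the remaining region, $1\le x_K^{\theta-1}\le4$. For $b\in\{0,1\}^n$, all residuals on $E_b=E_{b_1}\times\dots\times E_{b_n}$ have absolute value at most $\eps\le\frac14$. So each $E_b$ lies in the remaining region.

\smallskip
\emph{Part a).} Take $a=0$, fix $n$, and let $\eps\to0$. By Lemma~\ref{lem:block} and \eqref{eq:negligible}, each $\pi(E_b)$ stays bounded away from zero. The $\pi$-probability that some $y_j$ is at distance more than $\frac14$ from $\{0,1\}$ tends to zero.

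Choose a smooth function $\zeta$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. The $2^n$ functions $f_b=\prod_j\zeta(y_j-b_j)$ have disjoint supports, and $f_b=1$ on $E_b$. Their gradients are bounded and vanish outside the exceptional event just described. Their Rayleigh quotients thus tend to zero, and the min-max principle gives $\Lambda_{2^n-1}\to0$.

\smallskip
\emph{Part b).} There is a constant $\eta_0>0$ for which it is NP-hard to approximate the size of a maximum cut in a 3-regular graph on $n$ vertices within $\eta_0n$ (Berman and Karpinski, 1999). For such a graph, let $\Psi_*=\min_{b\in\{0,1\}^n}\Psi(b)$. This is $3n/2$ minus the size of a maximum cut.

Fix an integer $a\ge4$ and put $h=1/a$. Then choose $\eps\le\frac14$, depending only on $a$ and $\theta$, such that $1/\eps$ is an integer and
\[
a\eps^2\le1,\qquad e^{3a}\,\nu_\eps\big(\dist(y,\{0,1\})>h\big)\le1,
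\]
and such that \eqref{eq:negligible} is at most $e^{-2an}$. Note that $e^{-2an}\le e^{-a\Psi_*}$.

For a minimizing $b$ we have $\Psi\le\Psi_*+2n\eps^2$ on $E_b$. Hence
\[
\mathcal J\ge(ce^{-2})^ne^{-a\Psi_*}.
\]

For an upper bound, let $N(y)$ count the $j$ with $\dist(y_j,\{0,1\})>h$, and round $y$ to a nearest point of $\{0,1\}^n$. At least $\Psi_*-3N$ edges are uncut after rounding and avoid those $N$ vertices. Each contributes at least $(1-2h)^2\ge1-4h$ to $\Psi(y)$. Since $\Psi_*\le3n/2$, it follows that $\Psi(y)\ge\Psi_*-6hn-3N(y)$. The blocks are independent under $\nu_\eps^{\otimes n}$, so $\int e^{3aN}d\nu_\eps^{\otimes n}\le2^n$. Therefore
\[
\mathcal J\le\big[4(2e^6)^n+1\big]e^{-a\Psi_*}.
\]

Combining both bounds with \eqref{eq:constant} and Lemma~\ref{lem:block} gives
\[
\big|\log C_\Pi+2rn\theta\log(2rn)-r(1+\theta)n\log\eps+a\Psi_*\big|\le Cn ,
\]
where $C$ does not depend on $a$ or $\eps$. An approximation of $C_\Pi$ within a factor $2^K$ thus determines $\Psi_*$ within $C'n/a$, where $C'$ depends only on $\theta$. This is less than $\eta_0n$ once $a$ is a large enough constant.

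It remains to check the entries of $\sigma$. After replacing $1$ by $\sum_ix_i$, the function $-\bar\sigma$ is a sum of $O(K)$ squares of integer linear forms, with constant integer weights. Each variable has a coefficient of size $O(K)$ in $O(1)$ of these forms, and of size at most $1$ in the others. So $\sigma$ has integer entries of size $O(K^2)$, and it can be written down in polynomial time.
\end{proof}

\section{Discussion}\label{sec:discussion}

Concavity of the mean fitness rules out multiple adaptive peaks, but it does not by itself make the diffusion simple. When every allele is supplied by mutation at a scaled rate above one, the mixing time and the effective number of eigenfunctions are bounded in terms of that rate alone. At any common rate below one, random genetic drift can hold groups of alleles near extinction, and concave interactions among these groups can encode an NP-hard problem.

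Many applications have mutation rates well below one. Theorem~\ref{thm:below} is a worst-case statement, and it does not exclude efficient methods for particular schemes such as genic selection or symmetric overdominance. It shows that such methods must use more than the stability of the deterministic model.

Several questions remain open. At $\vartheta=1$ we have the sharp spectral gap and an efficient algorithm for $C_\Pi$, but Theorems~\ref{thm:entropy} and~\ref{thm:above}a) require $\vartheta>1$. Our error bound for \eqref{eq:formula} requires $\vartheta\ge2$, and we do not know whether it holds for all $\vartheta\ge1$. The bounds of Theorem~\ref{thm:above} are in operator norm, so they do not give the relative error of the TDF at very unlikely states. Finally, all our arguments use the explicit stationary density, which is generally unavailable in models with recombination, migration or parent-dependent mutation.

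\appendix

\section{Proofs of lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:needle}]
In dimension one, take the uniform measure on $C$. Otherwise choose $\eta>0$ with $\int_C(h-\eta)>0$, and list the rational affine subspaces of codimension two. For each in turn, rotate a hyperplane about it until $g$ has integral zero on both parts of the current body. Keep a part on which $h-\eta$ has positive integral.

The intersection of these nested bodies has dimension at most one. Indeed, a two-dimensional disc inside it would be met transversally in its interior by a listed subspace, and would have been cut. Let $\omega$ be a weak limit point of the uniform measures on the bodies. It is log-concave, is supported on the intersection, and satisfies $\int g\,d\omega=0$ and $\int h\,d\omega\ge\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interval}]
We use the test-function method of Chen and Wang (1997). We may assume that $J=[s_0,s_1]$ is the support of $\rho$. Let $F$ be the distribution function, and put $k(s,t)=F(s\wedge t)[1-F(s\vee t)]$. Then
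\[
\Cov_\rho(f,u)=\iint k(s,t)f'(s)u'(t)\,ds\,dt .
\]
For any $u\in C^1(J)$ with $u'>0$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:test}
\Var_\rho f\le\int_J\frac{\tau}{u'}\,f'^2\,ds,
\end{equation}
where
\[
\tau(s)=\int_Jk(s,t)u'(t)\,dt=F(s)\int_s^{s_1}u\rho-[1-F(s)]\int_{s_0}^su\rho .
\]
Write $w(s)=s(1-s)$.

\smallskip
a) Write $\rho=w^{\vartheta-1}e^{(\vartheta+1)\psi}$ with $\psi$ concave. By shrinking $J$, mollifying and passing to the limit, we may assume that $\psi$ is smooth on $J$. Put
\[
\Phi=we^{-\psi}\rho=w^\vartheta e^{\vartheta\psi},\qquad u=-\Phi'/\rho=-\vartheta e^{-\psi}(w'+w\psi').
\]
Since $w''=-2$,
\[
u'=\vartheta e^{-\psi}\big(2+w\psi'^2-w\psi''\big)\ge2\vartheta e^{-\psi}.
\]
Also $\tau=\Phi-F\,\Phi(s_1)-(1-F)\,\Phi(s_0)\le\Phi$. Hence $\tau/u'\le w\rho/(2\vartheta)$, and \eqref{eq:test} gives the claim.

\smallskip
b) Take $u(s)=s$, so that $\tau\le\min(F,1-F)$. It suffices to show that, at each interior point $s$ of $J$,
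\begin{equation}\label{eq:hazard}
\min\big(F(s),1-F(s)\big)\le\frac{e}{1-\delta}\,\min(s,1-s)\,\rho(s),
\end{equation}
because $\min(s,1-s)\le2w(s)$.

Let $\lambda$ be a supergradient of $\log\rho_0$ at $s$, so that $\rho_0(t)\le\rho_0(s)e^{\lambda(t-s)}$. By reflection we may assume $\lambda\ge0$. The hypotheses on $\chi$ give
\begin{align*}
F(s)&\le\rho(s)\int_0^s\Big(\frac st\Big)^\delta e^{-\lambda(s-t)}\,dt\le\frac{\rho(s)}{1-\delta}\,\min(s,1/\lambda),\\
1-F(s)&\le\rho(s)\int_s^1\Big(\frac{1-s}{1-t}\Big)^\delta e^{\lambda(t-s)}\,dt\le\frac{\rho(s)}{1-\delta}\,(1-s)\,e^{\lambda(1-s)} .
\end{align*}
In the first line we used Chebyshev's integral inequality: the average of the product of a decreasing and an increasing function is at most the product of their averages.

If $s\le\frac12$ or $\lambda(1-s)\ge1$, the first line gives \eqref{eq:hazard}. Otherwise the second line does.
\end{proof}

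\begin{proof}[Proof of Lemma~\ref{lem:transport}]
The map $\ell(x)=(\log(x_i/x_K))_{i<K}$ is a diffeomorphism from the interior of $\Delta$ onto $\R^{K-1}$, with derivative $G^{-1}$. We have
\[
\KL(y\|x)=\sum_{i=1}^Ky_i\log y_i-\log x_K-y\cdot\ell(x).
\]
So a coupling attains $W(\mu)$ exactly when it maximizes $\E[Y\cdot\ell(X)]$. Both $Y$ and $\ell(X)$ have densities and finite second moments. By the theorem of Brenier (1991), a maximizer is $Y=T(X)$, where $T=(\nabla\varphi)\circ\ell$ and $\varphi$ is convex on $\R^{K-1}$.

Put $T'=(\nabla^2\varphi\circ\ell)\,G^{-1}$, using the almost everywhere defined Hessian of $\varphi$. The change of variables formula of McCann (1997) gives $\mu(x)=\pi(T(x))\det T'(x)$ almost everywhere. Thus $T'$ is a product of two positive definite matrices and has positive eigenvalues. Consequently,
\begin{equation}\label{eq:trace}
\tr T'(x)-(K-1)\ge\log\det T'(x)=\log\mu(x)+V(T(x)).
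\end{equation}

Let $\zeta\ge0$ be smooth with compact support in the interior of $\Delta$. Then
\begin{equation}\label{eq:parts}
-\int\nabla(\zeta\mu)\cdot(T(x)-x)\,dx\ge\int\zeta\mu\,[\tr T'-(K-1)]\,dx .
\end{equation}
Indeed, for a mollification of $\varphi$ this is an equality, by integration by parts. The mollified traces are non-negative and converge almost everywhere to $\tr T'$, so Fatou's lemma gives \eqref{eq:parts}.

Since $\vartheta>1$, the density $\mu$ vanishes continuously on the boundary, and $|\nabla\mu|$ and $\mu|\nabla V|$ are integrable. We can therefore let $\zeta\to1$, with $0\le\zeta\le1$ and $\int\mu|\nabla\zeta|\to0$. By \eqref{eq:trace} and \eqref{eq:parts},
\[
\E[(Y-X)\cdot\nabla\log\mu(X)]\le-\E\log\mu(X)-\E V(Y).
\]
Now add $\E[(Y-X)\cdot\nabla V(X)]$ to both sides, and use $\log u=\log\mu+V$ and $H(\mu\,|\,\pi)=\E\log u(X)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
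a) Let $f=U\phi$. Since $x_i\bar\partial_ix^k=(k_i-mx_i)x^k$,
\[
\Gamma(f)(x)=\Cov\Big(\phi(k),\ \sum_ik_i\,\bar\partial_if(x)\ \Big|\ X=x\Big).
\]
The second variable has conditional variance $m\Gamma(f)(x)$. By the Cauchy-Schwarz inequality, $\Gamma(f)(x)\le m\Var(\phi(k)\,|\,X=x)$. Integrating against $\pi$ gives
\[
\|U\phi\|^2+\frac2m\langle U\phi,AU\phi\rangle\le\|\phi\|^2 .
\]
So $(I+2A/m)^{1/2}U$ is a contraction, which implies $UU^*\le(I+2A/m)^{-1}$.

\smallskip
b) Let $f$ be a polynomial. We have $\langle f,(I-M_m)f\rangle=\E\Var(f(X)\,|\,k)$. The conditional density of $X$ given $k$ is proportional to $x^k\Pi(x)$. By concavity of $\bar\sigma$ and the inequality $\theta_i-1+k_i\ge\beta(1+k_i)$, we may apply \eqref{eq:BL} with $h_i=\beta(1+k_i)/x_i^2$. Thus
\[
\langle f,(I-M_m)f\rangle\le\frac1\beta\sum_{i=1}^K\E\,\frac{X_i^2\,(\bar\partial_if(X))^2}{1+k_i}.
\]
Given $X=x$, the count $k_i$ is binomial, and
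\[
\E\Big[\frac1{1+k_i}\ \Big|\ X=x\Big]=\frac{1-(1-x_i)^{m+1}}{(m+1)x_i}\le\frac1{(m+1)x_i}.
\]
By \eqref{eq:form}, the claim follows for polynomials. It extends to the whole form domain because they are a core.

\smallskip
c) The case $m=0$ is immediate. For $m\ge1$ we use a moment inequality of the type due to Berwald (1947). Fix $k$ with $|k|=m$. The geometric mean $(x^k)^{1/m}$ is concave and $\pi$ is log-concave. Since marginals of log-concave functions are log-concave (Pr\'ekopa, 1973), so is the tail function $S(s)=\pi\{(x^k)^{1/m}>s\}$. As $S(0)=1$, it follows that $S(s+t)\le S(s)S(t)$ for $s,t\ge0$. Therefore
\[
\frac{q(2k)}{(2m)!}=\int_0^\infty\frac{s^{2m-1}S(s)}{(2m-1)!}\,ds
=\int_0^\infty\!\!\int_0^\infty\frac{s^{m-1}t^{m-1}}{((m-1)!)^2}\,S(s+t)\,ds\,dt\le\Big(\frac{q(k)}{m!}\Big)^2 .
\]
Hence
\[
\tr M_m=\tr R_m=\sum_{|k|=m}\binom mk\frac{q(2k)}{q(k)}\le\binom{2m}m\sum_{|k|=m}\binom mkq(k)=\binom{2m}m\le4^m.\qedhere
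\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
On $E_0$ and on $E_1$ we have $Q\le2r\eps^2$. In each event, $r$ variables range over $(0,\eps)$ and the other $r$ over $(1-\eps,1)$. Each event therefore has unnormalized mass at least $c\,\eps^{r(1+\theta)}$.

For real $s$, we have $\int_0^\infty z^{\theta-1}e^{-(z-s)^2}dz\le C(1+|s|)^{\theta-1}$. By scaling,
\[
\int_0^\infty z^{\theta-1}e^{-(z-y)^2/\eps^2}\,dz\le C\eps\,(|y|+\eps)^{\theta-1}\qquad(y\in\R).
\]
The unnormalized marginal density of $y$ is thus at most
\[
C\eps^{2r-1}\,y^{\theta-1}(y+\eps)^{-(r-1)(1-\theta)}\,(|1-y|+\eps)^{-1-\gamma}.
\]
Integrate separately over $y<\frac12$ and $y\ge\frac12$, using $r(1-\theta)=1+\gamma$. The total is at most $C\eps^{2r-1-\gamma}$, and the part with $\dist(y,\{0,1\})>h$ is at most $C\eps^{2r-1}h^{-\gamma}$. Since $2r-1-\gamma=r(1+\theta)$, all three assertions follow.
\end{proof}

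\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ahn, K. and Chewi, S. (2021). Efficient constrained sampling via the mirror-Langevin algorithm. \emph{Adv. Neural Inf. Process. Syst.} 34. arXiv:2010.16212.

Barbour, A. D., Ethier, S. N. and Griffiths, R. C. (2000). A transition function expansion for a diffusion model with selection. \emph{Ann. Appl. Probab.} 10.

Berdysheva, E. E. and Jetter, K. (2010). Multivariate Bernstein-Durrmeyer operators with arbitrary weight functions. \emph{J. Approx. Theory} 162.

Berman, P. and Karpinski, M. (1999). On some tighter inapproximability results. \emph{Proc. ICALP}, Lecture Notes in Computer Science 1644.

Berwald, L. (1947). Verallgemeinerung eines Mittelwertsatzes von J. Favard f\"ur positive konkave Funktionen. \emph{Acta Math.} 79.

Bomze, I. M., Schachinger, W. and Ullrich, R. (2018). The complexity of simple models: a study of worst and typical hard cases for the standard quadratic optimization problem. \emph{Math. Oper. Res.} 43.

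Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22.

Brenier, Y. (1991). Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} 44.

Capdeville, B., Kim, Y.-H. and Pal, S. (2026). Mirror Langevin diffusions: convergence rates and Markov chain approximations. arXiv:2607.22892.

Chen, M.-F. and Wang, F.-Y. (1997). Estimation of spectral gap for elliptic operators. \emph{Trans. Amer. Math. Soc.} 349.

Chewi, S., Le Gouic, T., Lu, C., Maunu, T., Rigollet, P. and Stromme, A. (2020). Exponential ergodicity of mirror-Langevin diffusions. \emph{Adv. Neural Inf. Process. Syst.} 33.

Cordero-Erausquin, D. (2017). Transport inequalities for log-concave measures, quantitative forms, and applications. \emph{Canad. J. Math.} 69.

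Diaconis, P., Khare, K. and Saloff-Coste, L. (2008). Gibbs sampling, exponential families and orthogonal polynomials. \emph{Statist. Sci.} 23.

Donnelly, P., Nordborg, M. and Joyce, P. (2001). Likelihoods and simulation methods for a class of nonneutral population genetics models. \emph{Genetics} 159.

Ethier, S. N. (1976). A class of degenerate diffusion processes occurring in population genetics. \emph{Comm. Pure Appl. Math.} 29.

Genz, A. and Joyce, P. (2003). Computation of the normalization constant for exponentially weighted Dirichlet distribution integrals. \emph{Comput. Sci. Statist.} 35.

Griffiths, R. C. (1979). A transition density expansion for a multi-allele diffusion model. \emph{Adv. Appl. Probab.} 11.

Guillin, A., Jabot, F. and Personne, A. (2018). On the Simpson index for the Moran process with random selection and immigration. arXiv:1809.08890.

Kannan, R., Lov\'asz, L. and Simonovits, M. (1995). Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13.

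Kingman, J. F. C. (1961). A mathematical problem in population genetics. \emph{Proc. Cambridge Philos. Soc.} 57.

Lov\'asz, L. and Vempala, S. (2006). Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. \emph{Proc. 47th IEEE FOCS}.

Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30.

McCann, R. J. (1997). A convexity principle for interacting gases. \emph{Adv. Math.} 128.

Payne, L. E. and Weinberger, H. F. (1960). An optimal Poincar\'e inequality for convex domains. \emph{Arch. Rational Mech. Anal.} 5.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34.

Sant, J., Jenkins, P. A. and Ruggiero, M. (2026). A tractable transition function for the Wright-Fisher diffusion with selection via gamma duality. arXiv:2611.08623.

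Shimakura, N. (1977). \'Equations diff\'erentielles provenant de la g\'en\'etique des populations. \emph{T\^ohoku Math. J.} 29.

Song, Y. S. and Steinr\"ucken, M. (2012). A simple method for finding explicit analytic transition densities of diffusion processes with general diploid selection. \emph{Genetics} 190.

Sontag, D. and Roy, D. M. (2011). Complexity of inference in latent Dirichlet allocation. \emph{Adv. Neural Inf. Process. Syst.} 24.

Stannat, W. (2000). On the validity of the log-Sobolev inequality for symmetric Fleming-Viot operators. \emph{Ann. Probab.} 28.

Steinr\"ucken, M., Wang, Y. X. R. and Song, Y. S. (2013). An explicit transition density expansion for a multi-allelic Wright-Fisher diffusion with general diploid selection. \emph{Theor. Popul. Biol.} 83. arXiv:1208.5087.

\endgroup
\end{document}
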